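\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Mutation-bounded quivers with real weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quivers with real weights whose mutation classes are bounded. A connected quiver with at least three vertices has a bounded class if and only if it is mutation-finite, or its exchange matrix has rank two and an explicit symmetric companion of this matrix is positive semi-definite. For every infinite bounded class we also find its closure, the supremum of its weights, and all the frozen vertices which keep it bounded.
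\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The mutation rule of Fomin and Zelevinsky~\cite{FZ} applies to any real skew-symmetric matrix $B=(b_{ij})$, that is, to a quiver with real weights. Call a quiver {\em mutation-bounded} if the weights in its mutation class have a common upper bound. For integer quivers this is the same as being mutation-finite, and such quivers were classified in~\cite{FeSTu}. For real weights boundedness is a strictly weaker condition.

Felikson and Tumarkin classified mutation-finite quivers with real weights, first in rank $3$~\cite{FT1} and then in general~\cite{FT2} (the {\em rank} of a quiver is the number of its vertices). By~\cite[Theorem~A]{FT2}, a connected non-integer mutation-finite quiver of rank at least $3$ comes from an orbifold, or has type $F$ or $H$, or belongs to one of three series of rank $4$; in rank $3$ the list is the one of~\cite{FT1}. Bounded classes were studied by Casals and Ke~\cite{CK}. They proved that a connected quiver of rank $3$ is mutation-bounded if and only if its weights are at most $2$ and its Markov constant~\cite{BBH} is at most $4$. In arbitrary rank, Akagi and Yurikusa~\cite{AY} showed that the classes with all weights of the form $2\cos(\pi/m)$, $m\ge3$, are those of finite Coxeter type. We are not aware of an earlier criterion for boundedness in any rank greater than $3$.

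In this paper we extend the classification of~\cite{FT2} from finite to bounded classes, in all ranks. One new family appears. Call a quiver $Q$ {\em flat} if $\rk B\le2$, or equivalently, if $b_{ij}=\det(u_i,u_j)$ for some $u_1,\dots,u_n\in\R^2$. Number the vertices so that these vectors go counterclockwise, and define a symmetric matrix $A(Q)=(a_{ij})$ by
$$
a_{ii}=2,\qquad a_{ij}=a_{ji}=-b_{ij}\quad\text{for } i<j.
$$
A flat quiver is {\em semi-positive} if $A(Q)$ is positive semi-definite. This does not depend on the choices made (see Section~\ref{sec real}).

\begin{thmIntro}
\label{A}
A connected quiver $Q$ of rank $n\ge3$ with real weights is mutation-bounded if and only if
\begin{itemize}
\item[-] either $Q$ is mutation-finite, and thus is listed in~\cite{FeSTu,FT1,FT2};
\item[-] or $Q$ is flat and semi-positive.
\end{itemize}
Moreover, if $Q$ is flat, then it is mutation-bounded if and only if it is semi-positive.
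\end{thmIntro}

Components of a quiver mutate independently, and those of rank at most $2$ are mutation-finite, so Theorem~\ref{A} describes all mutation-bounded quivers. The new family has dimension $2n-3$. For example, a star with weights $w_1,\dots,w_{n-1}$ is mutation-bounded exactly when $\sum w_i^2\le4$. In contrast, a path with at least four vertices is never flat, so it is either mutation-finite or has unbounded class, however small its weights are.

Every semi-positive flat class has a geometric realization by reflections in the sense of~\cite{FT2}, with Gram matrix $A(Q)$ (Proposition~\ref{reflections}). In particular, $\rk A(Q)$ and
$$
C(Q)=4-2^{2-n}\det A(Q)
$$
are mutation invariants; for $n=3$ the latter is the Markov constant. These two invariants determine the closure of the class in the space of skew-symmetric matrices.

\begin{thmIntro}
\label{B}
Let $Q$ be a connected quiver of rank $n$ with infinite bounded mutation class. Then $A(Q)$ has corank $0$, $1$ or $2$, and the closure of the class consists of all semi-positive flat quivers $Q'$ of rank $n$ with
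$$
C(Q')=C(Q)\qquad\text{and}\qquad \rk A(Q')\le\rk A(Q).
$$
The supremum of the weights in the class is equal to $\sqrt{C(Q)}$.
\end{thmIntro}

For $n=3$, the upper bound $\sqrt{C(Q)}$ was obtained in~\cite{CK}.

Given $z\in\R^n$, let $Q^z$ be obtained from $Q$ by adding a vertex $0$ with $b_{0i}=z_i$. This vertex is {\em frozen}, i.e. we never mutate at it. The integer quivers with frozen vertices which are mutation-finite were classified in~\cite{FT3}. For infinite bounded classes the answer is as follows.

\begin{thmIntro}
\label{C}
Let $Q$ be as in Theorem~\ref{B}. The class of $Q^z$ is bounded if and only if $Q^{\varepsilon z}$ is flat and semi-positive for some $\varepsilon>0$. The set of such vectors $z$ is
\begin{itemize}
\item[-] the plane spanned by the rows of $B$, if $A(Q)$ has corank $0$;
\item[-] one closed ray in this plane, if $A(Q)$ has corank $1$;
\item[-] $\{0\}$, if $A(Q)$ has corank $2$.
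\end{itemize}
\end{thmIntro}

Our approach is to embed the alternating mutations at the two ends of an arrow into a flow. This idea is borrowed from the work of Goldman~\cite{G} and Previte and Xia~\cite{PX} on Dehn twists acting on character varieties. The main new observation concerns an arrow whose weight tends to zero. Its two orientations give two different limit flows, and going forth along one and back along the other translates a weight of the quiver, unless a $4\times4$ Pfaffian vanishes. A compact set cannot be invariant under such a translation. The proofs use no computer. We do not reprove the classification of finite classes, and only its rank $3$ case enters our arguments (in the last assertion of Theorem~\ref{A}).

The flows are constructed in Section~\ref{sec flows}. In Section~\ref{sec flat} we use them to show that infinite bounded classes are flat. Section~\ref{sec real} is devoted to the matrix $A(Q)$. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec class}, and Theorem~\ref{C} in Section~\ref{sec frozen}.

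\section{Flows along arrows}
\label{sec flows}

In this section we study mutations at the two ends of one arrow.

\begin{notation}
\begin{itemize}
\item[]
\item We identify a quiver with its matrix $B$; an entry $b_{ij}>0$ is the weight of the arrow $i\to j$. A mutation class contains all relabelings of its members.
\item $[x]_+=\max(x,0)$, and $\Pf_{ijkl}=b_{ij}b_{kl}-b_{ik}b_{jl}+b_{il}b_{jk}$.
\item $(a,b,c)$ is the oriented triangle with weights $a,b,c$. The {\em Markov quiver} is $(2,2,2)$.
\item An arrow is {\em aperiodic} if its weight is $2\cos\theta$ with $0<\theta<\pi/2$ and $\theta/\pi\notin\Q$. This excludes only countably many weights in $[0,2]$.
\end{itemize}
\end{notation}

Write $b_{ij}=\omega(u_i,u_j)$, where $u_i$ are vectors in a space with a skew-symmetric form $\omega$. Then the mutation $\mu_k(Q)$ is given by the vectors
\begin{equation}
\label{mut}
u_k'=-u_k,\qquad u_i'=u_i+[b_{ik}]_+u_k\quad (i\ne k).
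\end{equation}
Mutations are continuous involutions preserving connectedness and $\rk B$. The Pfaffian $\Pf_{ijkl}$ changes sign under the mutation at any of its four vertices, as~\eqref{mut} has determinant $-1$.

Fix an ordered pair of vertices, say $(1,2)$, with $p=b_{12}\ge0$. To every other vertex $v$ we assign the point
$$
(x_v,y_v)=(b_{v1},b_{2v})\in\R^2.
$$
Let $\tau$ be the mutation $\mu_1$ followed by the transposition of the labels $1$ and $2$. This is an invertible map which preserves $p$ and acts on each point $(x_v,y_v)$ by
\begin{equation}
\label{tau}
(x,y)\mapsto(p[x]_+-y,\ x).
\end{equation}
It also preserves all the Pfaffians
\begin{equation}
\label{pf}
\Pf_{12vw}=p\,b_{vw}+x_vy_w-x_wy_v.
\end{equation}
If $p>0$, choose $u_1,u_2\in\R^2$ with $\det(u_1,u_2)=p$, and put
\begin{equation}
\label{uv}
u_v=-(y_vu_1+x_vu_2)/p.
\end{equation}
This is the only vector with $\det(u_v,u_1)=b_{v1}$ and $\det(u_2,u_v)=b_{2v}$, and
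\begin{equation}
\label{defect}
b_{vw}=\det(u_v,u_w)+\Pf_{12vw}/p.
\end{equation}
Thus, a quiver with $p>0$ is flat if and only if all $\Pf_{12vw}$ vanish.

The next lemma is essentially known, see~\cite{CK}; the same convexity argument is used in~\cite{AY}.

\begin{lemma}
\label{double}
Suppose that $p\ge2$ and the set $\{\tau^m(Q)\mid m\in\Z\}$ is bounded. Then for every $v\ne1,2$ either $x_v=y_v=0$, or $p=2$ and $x_v=y_v>0$.
\end{lemma}

\begin{proof}
By~\eqref{tau}, the point assigned to $v$ in $\tau^m(Q)$ is $(\xi_m,\xi_{m-1})$, where $\xi_{m+1}+\xi_{m-1}=p[\xi_m]_+\ge2\xi_m$. A bounded convex function on $\Z$ is a constant $\xi$, and this constant satisfies $2\xi=p[\xi]_+$.
\end{proof}

Now let $0\le p<2$. Write $p=2\cos\theta$ with $0<\theta\le\pi/2$, and put $L=\pi+2\theta$. Let $f$ be the continuous $L$-periodic function equal to $\sin s$ on $[-\theta,\pi+\theta]$. Considering the intervals $[-\theta,0]$, $[0,\pi]$ and $[\pi,\pi+\theta]$ separately, we obtain
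\begin{equation}
\label{rec}
f(s+\theta)+f(s-\theta)=p[f(s)]_+.
\end{equation}
Consider the closed curve
\begin{equation}
\label{gamma}
\gamma(s)=(f(s),f(s-\theta))=
\begin{cases}
(\sin s,\,-\sin(s+\theta)),& -\theta\le s\le0,\\
(\sin s,\,\sin(s-\theta)),& 0\le s\le\pi+\theta.
\end{cases}
\end{equation}
By~\eqref{rec}, the map~\eqref{tau} takes $r\gamma(s)$ to $r\gamma(s+\theta)$ for $r\ge0$. These invariant curves appear in~\cite{MO}, see also~\cite{LR}.

Let $\chi$ be the indicator function of the quadrant $\{x<0,\ y<0\}$. The first arc in~\eqref{gamma} is the part of $\gamma$ in the closure of this quadrant. Inside both arcs we have $\det(\gamma,\dot\gamma)=\sin\theta$ and
\begin{equation}
\label{ode}
\dot x\sin\theta=(1-2\chi)x\cos\theta-y,\qquad
\dot y\sin\theta=x-(1-2\chi)y\cos\theta.
\end{equation}
The curve $\gamma$ goes once counterclockwise around the origin and meets every ray once. Hence
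$$
(x_v,y_v)=r_v\gamma(s_v)
$$
for a unique $r_v\ge0$. The {\em phase} $s_v\in\R/L\Z$ is unique if $r_v>0$, i.e. if $v$ is joined with $1$ or $2$.

\begin{definition}
\label{def flow}
Let $0\le b_{12}<2$ and $t\in\R$. The quiver $\Phi^{12}_t(Q)$ has the same entry $b_{12}$ as $Q$, the points $(x_v(t),y_v(t))=r_v\gamma(s_v+t)$, and the entries
$$
b_{vw}(t)=b_{vw}+\frac1{\sin\theta}\int_0^t(\chi_v-\chi_w)(x_vy_w+x_wy_v)\,dt'\qquad(v,w\ne1,2).
$$
Here $\chi_v=\chi(x_v,y_v)$, and the integrand is evaluated at time $t'$. The flow $\Phi^{ij}_t$ is defined in the same way when $0\le b_{ij}<2$. If $b_{ij}>0$, we call it the {\em flow along the arrow} $i\to j$.
\end{definition}

\begin{lemma}
\label{flow}
\begin{itemize}
\item[]
\item[(1)] $\Phi^{12}_t(Q)$ is continuous in $(Q,t)$ on the whole domain $0\le b_{12}<2$.
\item[(2)] $\Phi^{12}_t$ preserves all $\Pf_{12vw}$.
\item[(3)] If the arrow $1\to2$ is aperiodic, then every $\Phi^{12}_t(Q)$ lies in the closure of $\{\tau^m(Q)\mid m\in\Z\}$.
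\item[(4)] Outside a closed discrete set of times, all entries of $\Phi^{12}_t(Q)$ are analytic in $t$. If $r_v>0$, then $x_v(t)$ and $y_v(t)$ are not constant on any interval, have maximum $r_v$, and change sign at each of their zeros. When one of them vanishes, the other equals $\pm r_v\sin\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The radius $r_v$ is continuous in $Q$, and so is $s_v/L\in\R/\Z$ when $r_v>0$. Thus $x_v(t)$ and $y_v(t)$ are continuous. Along a convergent sequence of quivers the integrands are uniformly bounded and converge almost everywhere to the integrand of the limit quiver. Indeed, if $r_vr_w>0$ in the limit, then the two points meet the axes only at isolated times, and otherwise the second factor tends to zero. It remains to apply dominated convergence.

(2) By~\eqref{ode}, outside a discrete set of times we have
$$
\sin\theta\,\frac{d}{dt}(x_vy_w-x_wy_v)=-p(\chi_v-\chi_w)(x_vy_w+x_wy_v),
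$$
so the expression~\eqref{pf} is constant.

(3) For $p>0$, a quiver is determined by $p$, the points $(x_v,y_v)$ and the Pfaffians~\eqref{pf}. Therefore $\Phi^{12}_\theta=\tau$ and $\Phi^{12}_L$ is the identity. For an aperiodic arrow $\theta/L$ is irrational, so the multiples of $\theta$ are dense in $\R/L\Z$.

Part (4) follows directly from~\eqref{gamma} and the definition.
\end{proof}

\section{Infinite bounded classes are flat}
\label{sec flat}

To prove Theorem~\ref{C} along with the other two, we consider quivers with {\em mutable} vertices $1,\dots,n$, where $n\ge3$, and possibly one frozen vertex $0$. The {\em mutable part} is the subquiver spanned by $1,\dots,n$. Aperiodic arrows will always be taken in the mutable part.

\begin{definition}
An {\em invariant set} is a compact set of quivers which is preserved by $\mu_1,\dots,\mu_n$ and by permutations of $1,\dots,n$, and on which $|b_{ij}|\le2$ for all mutable $i,j$.
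\end{definition}

By Lemma~\ref{double}, the closure of a bounded class with connected mutable part is an invariant set. By Lemma~\ref{flow}(3), flows along aperiodic arrows do not leave an invariant set.

\begin{lemma}
\label{aperiodic}
If a connected quiver $Q$ has an infinite bounded mutation class, then some quiver in this class has an aperiodic arrow.
\end{lemma}

\begin{proof}
The rank of $Q$ is at least $3$, so all weights in the class are at most $2$. If no arrow is aperiodic, then each weight equals $\zeta+\zeta^{-1}$ for a root of unity $\zeta$. The weights of $Q$ generate a number field $K$, which contains all the weights in the class. Hence every $\zeta$ has degree at most $2[K:\Q]$. There are finitely many such roots of unity, so the class is finite.
\end{proof}

The following lemma is the key step.

\begin{lemma}
\label{key}
Let $Q$ belong to an invariant set $X$. Suppose that $1\to2$ is an aperiodic arrow, and the mutable vertex $3$ is joined with $1$ or $2$. Then $\Pf_{123w}=0$ for every other vertex $w$.
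\end{lemma}

\begin{proof}
Assume that $\kappa=|\Pf_{123w}|>0$. Let $Z_0$ be the set of quivers in $X$ with $|\Pf_{123w}|=\kappa$ whose subquiver on $\{1,2,3\}$ is connected and has an aperiodic arrow. Its closure $Z$ is compact and non-empty, and $|\Pf_{123w}|=\kappa$ on $Z$.

\medskip\noindent
{\bf Step 1: flows along non-vanishing arrows.}
Let $i,j\in\{1,2,3\}$. If $R\in Z_0$ has an aperiodic arrow $i\to j$, then $\Phi^{ij}_t(R)\in Z_0$ for all $t$ by Lemma~\ref{flow}(2),(3). By Lemma~\ref{flow}(4), for all but countably many $t$ the vertices $1,2,3$ of this quiver are pairwise joined by aperiodic arrows. So the quivers with three such arrows are dense in $Z$, and by continuity
\begin{equation}
\label{Zinv}
R\in Z,\quad 0<b_{ij}<2\quad\Longrightarrow\quad\Phi^{ij}_t(R)\in Z\ \text{ for all } t.
\end{equation}

\medskip\noindent
{\bf Step 2: flows at a vanishing arrow.}
Call $R\in Z$ {\em special} if
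$$
b_{12}=0,\qquad 0<|b_{13}|<2,\qquad 0<|b_{23}|<2.
$$
To obtain a special quiver, take a quiver in $Z$ with three aperiodic arrows on $\{1,2,3\}$, and follow the flow along the arrow between $1$ and $3$ until $b_{12}=0$. By Lemma~\ref{flow}(4), the radius $r>0$ of the vertex $2$ is at most $2$, and at this moment $|b_{23}|=r\sin\theta\in(0,2)$.

If $R$ is special, then the flow along the arrow between $1$ and $3$ keeps $R$ in $Z$, and $b_{12}$ changes sign at $t=0$. Thus $R$ is a limit of quivers in $Z$ with $b_{12}>0$, and also of quivers in $Z$ with $b_{21}>0$. By~\eqref{Zinv} and Lemma~\ref{flow}(1), both $\Phi^{12}_t(R)$ and $\Phi^{21}_t(R)$ belong to $Z$ for all $t$.

\medskip\noindent
{\bf Step 3: comparing the two flows.}
Fix a special quiver $R$. For the pair $(1,2)$ we now have $\theta=\pi/2$ and $(x_v,y_v)=r_v(\sin s_v,-\cos s_v)$, so $\Phi^{12}_t$ rotates all these points by the angle $t$. Also,
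\begin{equation}
\label{kappa}
\kappa=|x_3y_w-x_wy_3|=r_3r_w|\sin(s_3-s_w)|.
\end{equation}
The point assigned to $v$ by the pair $(2,1)$ is $(-y_v,-x_v)$. Hence $\Phi^{21}_t$ rotates $(x_v,y_v)$ by the angle $-t$. Its integrand in Definition~\ref{def flow} has the same factor $x_vy_w+x_wy_v$, but $\chi$ is replaced by the indicator function of $\{x>0,\ y>0\}$.

It follows that $\Psi_t=\Phi^{21}_t\circ\Phi^{12}_t$ restores all the points $(x_v,y_v)$ and adds to $b_{3w}$ the number
$$
\Delta(t)=-r_3r_w\int_0^t\bigl(h(s_3+t')-h(s_w+t')\bigr)\sin(s_3+s_w+2t')\,dt'.
$$
Here $h$ is the indicator function of $\{s\mid\sin2s<0\}$, the set of phases at which $xy>0$.

As $\Phi^{12}_t(R)\in Z$ for all $t$, we have $0<r_3\le2$. So $\Phi^{12}_t(R)$ is special whenever $s_3+t\notin\frac\pi2\Z$. For such $t$, Step~2 shows that $\Psi_t(R)\in Z$. This quiver is special and has the same radii and phases as $R$, so we can iterate: $\Psi_t^m(R)\in Z$ for all $m\ge1$. The corresponding entry of $\Psi^m_t(R)$ is $b_{3w}+m\Delta(t)$, and compactness of $Z$ forces $\Delta(t)=0$.

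By continuity, $\Delta$ vanishes identically. Since $r_3r_w>0$ by~\eqref{kappa}, we get $h(s_3+t)=h(s_w+t)$ for almost all $t$. This means that $s_3\equiv s_w\pmod\pi$, which contradicts~\eqref{kappa}.
\end{proof}

\begin{theorem}
\label{flat}
Let $Q$ belong to an invariant set. If the mutable part of $Q$ is connected and has an aperiodic arrow, then $Q$ is flat.
\end{theorem}

\begin{proof}
Let $1\to2$ be aperiodic, and define the vectors $u_v$ by~\eqref{uv}. If $v$ is mutable and $u_v\ne0$, then $b_{vw}=\det(u_v,u_w)$ for all $w$. This holds by construction for $v=1,2$, and by Lemma~\ref{key} and~\eqref{defect} for the other $v$. In particular, $u_w\ne0$ for every neighbor $w$ of such a vertex. By connectedness, $u_v\ne0$ for all mutable $v$. As at most one vertex is frozen, $b_{vw}=\det(u_v,u_w)$ for all pairs of vertices.
\end{proof}

\section{Geometric realization for flat quivers}
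\label{sec real}

In this section we show that the quadratic form $A(Q)$ is preserved by mutations and by the flows along arrows.

\subsection{Mutations as partial reflections}

Let $b_{ij}=\det(u_i,u_j)$. A linear order $\prec$ on the vertices is {\em counterclockwise} if $u_i=\rho_i(\cos\alpha_i,\sin\alpha_i)$, where $\rho_i\ge0$ and the $\alpha_i$ weakly increase along $\prec$ within a closed interval of length $2\pi$. The matrix $A(Q)$ has entries $a_{ii}=2$ and $a_{ij}=a_{ji}=-b_{ij}$ for $i\prec j$.

This matrix is determined by $Q$ up to simultaneous changes of signs of rows and columns. This is clear for $B=0$. Otherwise the vectors $u_i$ are unique up to $SL_2(\R)$, which preserves the cyclic order of rays. Relocating a zero vector, or swapping two consecutive vectors on one ray, does not affect $A(Q)$. Moving the first vertex to the end changes the sign of its row and column.

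We write $A\sim A'$ if $A'=PAP^T$ for a real matrix $P$ with $\det P=\pm1$. This relation preserves the determinant, the rank and positive semi-definiteness.

\begin{remark}
Integer flat quivers are the data of rank $2$ cluster varieties, see~\cite{M}. The matrix $A(Q)$ is a quasi-Cartan companion in the sense of~\cite{BGZ}, and it is the symmetrization of the unipotent companion of Fomin and Neville~\cite{FN} for the counterclockwise cyclic order. The computation below is an instance of the congruences found in these two papers; flatness guarantees that it applies after every sequence of mutations.
\end{remark}

\begin{prop}
\label{reflections}
Let $Q$ be flat, and let $\{e_i\}$ be a basis of a quadratic space with Gram matrix $A(Q)$. Put
$$
e_k'=-e_k,\qquad e_i'=e_i-(e_i,e_k)e_k\ \text{ if } b_{ik}>0,\qquad e_i'=e_i\ \text{ otherwise}.
$$
Then $\mu_k(Q)$ is flat, and the Gram matrix of $\{e_i'\}$ is $A(\mu_k(Q))$, up to changes of signs. In particular, $A(\mu_k(Q))\sim A(Q)$.
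\end{prop}

\begin{proof}
The map $\{e_i\}\mapsto\{e_i'\}$ commutes with changes of signs, so we are free to choose the order. We may assume that $u_k\ne0$, $\alpha_k=\pi$, all $\alpha_i$ lie in $(0,2\pi]$, and zero vectors have $\alpha_i=2\pi$. Take the order $I\prec k\prec J$, where $I=\{i\mid b_{ik}>0\}=\{i\mid\alpha_i<\pi\}$.

By~\eqref{mut}, the mutation reverses $u_k$ and fixes $u_j$ for $j\in J$. To the vectors $u_i$, $i\in I$, it applies a shear preserving the upper half-plane and the order of rays in it. Hence $k\prec I\prec J$ is a counterclockwise order for $\mu_k(Q)=(b'_{ij})$. For $i\in I$ and $j\in J$ we have $e_i'=e_i+b_{ik}e_k$, and
$$
(e_k',e_i')=-b_{ik}=-b'_{ki},\qquad (e_k',e_j')=b_{kj}=-b'_{kj},
$$
$$
(e_i',e_j')=-b_{ij}-b_{ik}b_{kj}=-b'_{ij}.
$$
Inside $I$ and inside $J$, neither the products nor the entries of $B$ change.
\end{proof}

Suppose that $i\prec j\prec k$ are pairwise joined. Then $a_{ij}a_{jk}a_{ik}=b_{ij}b_{jk}b_{ki}$, and at most one factor on the right is negative. So this product is positive exactly when the triangle is oriented. Together with Proposition~\ref{reflections}, this says that $\{e_i\}$ realizes the class of $Q$ by reflections in the sense of~\cite{FT2}.

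\begin{cor}
\label{sufficient}
The semi-positive flat quivers of a given rank form an invariant set, so all of them are mutation-bounded. On this set $\det A$ is continuous and $\rk A$ is lower semicontinuous.
\end{cor}

\begin{proof}
Mutations preserve the set by Proposition~\ref{reflections}, and $|b_{ij}|\le2$ since the principal $2\times2$ minors of $A$ are non-negative. Let $Q$ be a limit of flat quivers $Q_m$; then $Q$ is flat. If $B\ne0$, the vectors for $Q_m$ can be chosen convergent by~\eqref{uv}. Passing to a subsequence, we may assume that the order $\prec$ is constant and the arguments $\alpha_i$ converge. Then $A(Q_m)\to A(Q)$, and the same is obvious if $B=0$. This proves closedness and the remaining claims.
\end{proof}

\subsection{Moves}

\begin{lemma}
\label{schur}
Let $Q$ be flat, and $0<b_{12}<2$. Then $\Phi^{12}_t(Q)$ is flat, and $A(\Phi^{12}_t(Q))\sim A(Q)$.
\end{lemma}

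\begin{proof}
Flatness follows from Lemma~\ref{flow}(2) and~\eqref{defect}. Take all phases in $[-\theta,\pi+\theta)$. By~\eqref{uv}, as $s_v$ decreases from $\pi+\theta$ to $-\theta$, the vector $u_v$ makes one counterclockwise turn. It starts on the ray of $u_2$ and passes the ray of $u_1$ at $s_v=0$. So we obtain a counterclockwise order by placing $2$ first and sorting the other vertices by decreasing phase, with $1$ inserted just before the negative phases.

For this order, the block of $A(Q)$ on $\{1,2\}$ is $A_0=\left(\begin{smallmatrix}2&p\\p&2\end{smallmatrix}\right)$, and~\eqref{gamma} gives
$$
g_v:=(a_{v1},a_{v2})=-r_v\bigl(\sin|s_v|,\ \sin(|s_v|-\theta)\bigr).
$$
It follows that $g_vA_0^{-1}g_w^T=\frac12r_vr_w\cos(|s_v|-|s_w|)$. We have $A(Q)\sim A_0\oplus S$, where the Schur complement $S$ has entries $S_{vw}=a_{vw}-g_vA_0^{-1}g_w^T$.

Let $v\prec w$ and $d=s_v-s_w\ge0$. Put $\eta=\sin s_v\sin s_w$ if $s_v\ge0>s_w$, and $\eta=0$ otherwise. Then $\cos(|s_v|-|s_w|)=\cos d-2\eta$. Since $\Pf_{12vw}=0$, we also have
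$$
a_{vw}=\frac{x_vy_w-x_wy_v}{p}=-r_vr_w\Bigl(\frac{\sin\theta\sin d}{p}+\eta\Bigr).
$$
The terms with $\eta$ cancel in $S_{vw}$, and we obtain
$$
S_{vw}=2\delta_{vw}-\frac{r_vr_w}{p}\cos\bigl(|s_v-s_w|-\theta\bigr),
$$
a formula which is also valid for $v=w$.

The flow replaces $s_v$ by $s_v+t-m_vL$ for some $m_v\in\Z$. If $m_v=m_w$, then $d=|s_v-s_w|$ is unchanged. Otherwise $|m_v-m_w|=1$ and $d$ becomes $L-d$, while $\cos(L-d-\theta)=-\cos(d-\theta)$. Thus $A_0$ is preserved and $S_{vw}$ is multiplied by $(-1)^{m_v+m_w}$.
\end{proof}

Suppose that two vectors of a flat quiver lie on one closed ray, so that
$$
u_i=u\cos\varphi,\qquad u_j=u\sin\varphi,\qquad 0\le\varphi\le\pi/2
$$
for some $u\in\R^2$. A {\em transfer} between $i$ and $j$ replaces $\varphi$ by any $\varphi'\in[0,\pi/2]$ and keeps all the other vectors.

\begin{lemma}
\label{transfer}
If $Q'$ is obtained from $Q$ by a transfer, then $A(Q')\sim A(Q)$. Moreover, $Q'=\Phi^{ij}_t(Q)=\Phi^{ji}_{-t}(Q)$ for $t=\varphi-\varphi'$.
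\end{lemma}

\begin{proof}
Choose a counterclockwise order in which $i$ and $j$ are consecutive. Then $a_{ij}=0$, and every pair $(a_{vi},a_{vj})$ is a multiple of $(\cos\varphi,\sin\varphi)$ with a coefficient independent of $\varphi$. So a rotation of the plane spanned by $e_i,e_j$ takes $A(Q)$ to $A(Q')$.

The pair $(i,j)$ assigns to $v$ the point $\det(u_v,u)(\cos\varphi,-\sin\varphi)$. Both $\Phi^{ij}_t$ and $\Phi^{ji}_{-t}$ rotate it by the angle $t$, as in Step~3 of Lemma~\ref{key}. During this rotation $x_vy_v\le0$, so the integrands of both flows vanish.
\end{proof}

\begin{definition}
A {\em move} of a flat quiver is either a flow along an arrow of weight less than $2$ in the mutable part, or a transfer between two mutable vertices.
\end{definition}

The inverse of a move is a move. By Lemmas~\ref{schur} and~\ref{transfer}, moves preserve flatness and the $\sim$-class of $A(Q)$.

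\section{Classification and closures of mutation classes}
\label{sec class}

We first show that all moves can be performed inside the closure of an infinite bounded class. Then we use them to isolate all but two or three vertices.

\begin{lemma}
\label{Y}
Let $X$ be an invariant set, and let $Y_0\subset X$ consist of the quivers whose mutable part is connected and has an aperiodic arrow. Then the closure $Y$ of $Y_0$ consists of flat quivers and is preserved by all moves and by permutations of $1,\dots,n$.
\end{lemma}

\begin{proof}
Invariance under permutations is clear, and flatness follows from Theorem~\ref{flat}. If $R\in Y_0$ has an aperiodic arrow $i\to j$, then every other mutable vertex $v$ has $u_v\ne0$, so it is joined with $i$ or $j$. Hence $\Phi^{ij}_t(R)\in Y_0$ for all $t$.

Call $R\in Y_0$ {\em generic} if every two mutable vertices are joined by an aperiodic arrow. We claim that generic quivers are dense in $Y$. Given an open set $U$ meeting $Y_0$, choose $R\in U\cap Y_0$ with the largest number of aperiodic arrows, and let $i\to j$ be one of them. On a small interval $0<t<\varepsilon$ the quiver $\Phi^{ij}_t(R)$ lies in $U\cap Y_0$, and its entries are analytic in $t$. For $t$ outside a countable set, all non-constant entries of the mutable part give aperiodic arrows, while the constant ones are the same as in $R$. By Lemma~\ref{flow}(4), the entries $b_{iv}$ and $b_{jv}$ are non-constant for all mutable $v\ne i,j$. By maximality, they give aperiodic arrows already in $R$. Applying the same argument to the arrows between $i$ and each $v$, we see that $R$ is generic.

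Now let $R\in Y$. If $0<b_{ij}<2$, then $R$ is a limit of generic quivers with an arrow $i\to j$, so $\Phi^{ij}_t(R)\in Y$ by continuity. If $b_{ij}=0$, then $R$ is a limit of generic quivers in which $b_{ij}$ has constant sign. Thus at least one of the flows $\Phi^{ij}$, $\Phi^{ji}$ keeps $R$ in $Y$. By Lemma~\ref{transfer}, either flow performs all transfers between $i$ and $j$.
\end{proof}

For $0\le c\le4$, denote by $N_c$ the quiver of rank $n$ with one arrow $1\to2$ of weight $\sqrt c$. Denote by $N_M$ the Markov quiver $1\to2\to3\to1$ together with $n-3$ isolated vertices. We call these quivers and their relabelings {\em normal forms}. They are flat, and
$$
A(N_c)=\begin{pmatrix}2&-\sqrt c\\-\sqrt c&2\end{pmatrix}\oplus2I_{n-2},\qquad
A(N_M)=\begin{pmatrix}2&-2&2\\-2&2&-2\\2&-2&2\end{pmatrix}\oplus2I_{n-3}.
$$
So all normal forms are semi-positive, with $C(N_c)=c$ and $C(N_M)=4$. The corank of $A$ is $0$ for $N_c$ with $c<4$, it is $1$ for $N_4$, and it is $2$ for $N_M$.

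\begin{lemma}
\label{normal}
Let $Q$ be a flat quiver such that all quivers obtained from it by moves lie in an invariant set. Then some sequence of moves takes the mutable part of $Q$ to a normal form.
\end{lemma}

\begin{proof}
Apply moves to make the number of non-isolated vertices in the mutable part as small as possible. If there are at most two of them, the mutable part is $N_c$. Suppose that there are at least three. Notice that a mutable vertex $v$ is then isolated if and only if $u_v=0$.

Assume that the mutable part has an arrow of weight less than $2$, say $1\to2$, and let $u_3\ne0$. Follow $\Phi^{12}$ until $s_3=0$; zero vectors remain zero. Now $u_3$ is a positive multiple of $u_1$, and a transfer makes it zero. This contradicts minimality.

Thus, all arrows of the mutable part have weight $2$. Let $1\to2$ be one of them. By~\eqref{uv} and Lemma~\ref{double}, every other non-isolated mutable vertex $v$ has $b_{v1}=b_{2v}=2$. If there were two such vertices $v$ and $w$, then $b_{w2}=-2$ would contradict Lemma~\ref{double} for the arrow $2\to v$. So the mutable part is $N_M$.
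\end{proof}

The last ingredient deals with finite flat classes.

\begin{lemma}
\label{finite}
A connected mutation-finite flat quiver $Q$ of rank $n\ge3$ is semi-positive.
\end{lemma}

\begin{proof}
We use the following consequence of the classification in~\cite{FT1}, see also~\cite[Theorem~2.2]{FT2}: a connected mutation-finite quiver of rank $3$ is mutation-equivalent either to $(2,a,a)$ with $0<a\le2$, or to a path with weights $a,b$ satisfying $a^2+b^2<4$. All these quivers are semi-positive, which settles the case $n=3$.

Let $n\ge4$. Mutating inside a connected subquiver of rank $3$, we may assume that $Q$ has a pair of non-joined vertices or an arrow of weight $2$. In the latter case, any two vertices outside this arrow are not joined, by Lemma~\ref{double} and~\eqref{uv}. So in both cases some $u_i$ and $u_j$ are collinear. Applying $\mu_i$ if necessary, we get $u_i=u\cos\varphi$ and $u_j=u\sin\varphi$ with $0<\varphi<\pi/2$.

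Replace $u_i,u_j$ by the single vector $u$. This gives a connected flat quiver $\bar Q$ of rank $n-1$, and $A(Q)\sim A(\bar Q)\oplus(2)$ by Lemma~\ref{transfer}. By~\eqref{mut}, merging the two vectors commutes with mutations at all other vertices, and turns $\mu_i\mu_j$ into the mutation at the new vertex. Hence $\bar Q$ is mutation-finite, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Semi-positive flat quivers are mutation-bounded by Corollary~\ref{sufficient}. Conversely, suppose that the class of $Q$ is bounded and infinite, and let $X$ be its closure. By Lemma~\ref{aperiodic} and Proposition~\ref{reflections}, we may assume that $Q$ has an aperiodic arrow, so it lies in the set $Y$ of Lemma~\ref{Y}. Then $Q$ is flat, and by Lemmas~\ref{Y} and~\ref{normal} moves take it to a normal form $N$. Since $A(Q)\sim A(N)$, the quiver $Q$ is semi-positive. The last assertion now follows from Lemma~\ref{finite}.
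\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We keep the notation of the previous proof. As $A(Q)\sim A(N)$, the corank of $A(Q)$ is at most $2$. By Proposition~\ref{reflections} and Corollary~\ref{sufficient}, $X$ is contained in the set described in the theorem.

By Corollary~\ref{sufficient}, Lemma~\ref{normal} applies to every semi-positive flat quiver. Up to relabeling, a normal form is determined by $C$ and $\rk A$. Therefore, any two semi-positive flat quivers of rank $n$ with equal $C$ and equal $\rk A$ are related by moves and a permutation. In particular, $Y$ contains all such quivers having the same two invariants as $Q$.

This gives the opposite inclusion when the corank is $0$ or $2$. If the corank is $1$, then $Y$ contains the triangles $(2,a,a)$, $0<a<2$, completed by isolated vertices, since these are semi-positive of corank $1$. So $Y$ contains their limit $N_M$, and hence all semi-positive flat quivers of corank $2$.

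Finally, for an arrow of weight $w$ in the class, the inequalities of Fischer and Hadamard give $\det A\le2^{n-2}(4-w^2)$, i.e. $w^2\le C(Q)$. Equality is attained on the normal form $N\in X$.
\end{proof}

\begin{remark}
All three coranks occur among infinite classes of each rank $n\ge4$. Stars with $\sum w_i^2<4$ and with $\sum w_i^2=4$ have coranks $0$ and $1$, and transfers from a vertex of the triangle in $N_M$ to the isolated vertices give corank $2$. In each case one arrow can be chosen aperiodic, and then its $\tau$-orbit is already infinite.
\end{remark}

\section{Frozen vertices}
\label{sec frozen}

\begin{proof}[Proof of Theorem~\ref{C}]
Mutations at mutable vertices commute with multiplication of $z$ by positive numbers, and so do moves. If $Q^{\varepsilon z}$ is flat and semi-positive, then its class is bounded by Corollary~\ref{sufficient}, and hence so is the class of $Q^z$.

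Conversely, suppose that the class of $Q^z$ is bounded, and let $X$ be its closure. By Lemma~\ref{aperiodic} and Proposition~\ref{reflections}, we may assume that $Q$ has an aperiodic arrow. By Lemmas~\ref{Y} and~\ref{normal}, the quiver $Q^z$ is flat, and moves take it to a flat quiver $N^{z'}\in X$, where $N$ is a normal form with $A(N)\sim A(Q)$. There are three cases.

\medskip\noindent
{\bf Case 1: $N=N_c$, $0<c<4$.} The matrix $A(N)$ is positive definite. Hence so is $A(N^{\varepsilon z'})$ for small $\varepsilon$, whichever vector $z'$ makes $N^{z'}$ flat.

\medskip\noindent
{\bf Case 2: $N=N_4$.} By Lemma~\ref{double} and flatness, $z'=(a,-a,0,\dots,0)$ with $a\ge0$. For every such vector, $N^{\varepsilon z'}$ is semi-positive as soon as $\varepsilon a\le2$.

\medskip\noindent
{\bf Case 3: $N=N_M$.} Lemma~\ref{double} gives $z_1'=-z_2'\ge0$ and $z_2'=-z_3'\ge0$. So $z'_1=z'_2=0$, and $z'=0$ by flatness.

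\medskip
In each case $N^{\varepsilon z'}$ is semi-positive for small $\varepsilon$. Reversing the moves, we see that so is $Q^{\varepsilon z}$.

It remains to describe the set of these vectors $z$. The quiver $Q^z$ is flat if and only if $z$ lies in the row space of $B$. Fix a sequence of moves taking $Q$ to $N$. It induces a positively homogeneous bijection $z\mapsto z'$ between the row spaces of the two quivers, and $A(Q^z)\sim A(N^{z'})$. According to the three cases above, the vectors $z'$ for which some $N^{\varepsilon z'}$ is semi-positive form the whole plane, one closed ray, or $\{0\}$, respectively. The same is therefore true for $Q$.
\end{proof}

\begin{remark}
Rows of distinct frozen vertices mutate independently. So Theorem~\ref{C} covers any number of frozen vertices, with the usual convention that arrows between them are ignored. It does not cover mutation-finite mutable parts.
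\end{remark}

\end{document}
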